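\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\ext}{\overline{\Omega}^{\,c}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\title{Recovery of discontinuous Lam\'e parameters without scattering control}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Omega\subset\RR^3$ be an isotropic elastic body of unit density with piecewise smooth Lam\'e parameters. Caday, de Hoop, Katsnelson and Uhlmann showed that waves generated and observed outside $\Omega$ determine both wave speeds, provided that $\Omega$ has a convex foliation. We give a short proof of their theorem. Elliptic unique continuation lets us exchange the material already recovered for a material of our choice, and an energy inequality shows that every interface returns an echo. These two facts reduce each step of layer stripping to local boundary rigidity for smooth speeds. No ray is followed across an interface, and no reflection coefficient is computed.
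\end{abstract}

\section{Introduction}

In an inverse problem for waves, one tries to find the speeds inside a body $\Omega$ from measurements made on its boundary or beyond it. For a scalar equation, the boundary control method of Belishev \cite{Bel} recovers a smooth speed, and scattering control recovers a piecewise smooth one \cite{CHKUac}. Both methods use the fact that zeros of a solution spread as fast as the waves do. In elasticity there are two speeds, and unique continuation is only available at the slower one.

For smooth Lam\'e parameters, the two speeds were recovered from travel times, under geometric hypotheses, by Rachele \cite{Rach}, Hansen and Uhlmann \cite{HU}, and Stefanov, Uhlmann and Vasy \cite{SUVel}. The recent preprints \cite{OAI,DD,DDDZ} remove the geometric hypotheses, but do not allow interfaces.

Interfaces were treated by Caday, de Hoop, Katsnelson and Uhlmann \cite{CHKU} under a convex foliation condition. They build a parametrix containing every reflection, transmission and mode conversion, and recursively construct initial data that cancel the unwanted branches. Stefanov, Uhlmann and Vasy \cite{SUVtr} gave another argument, based on a detailed microlocal study of the transmission problem, and the density was later recovered in \cite{BHKU}. Each of these proofs has to steer a singularity through the known layers and identify it on its return. The purpose of this paper is to avoid that task.

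Write $u_h$ for the elastic wave in $\RR^3$ with Cauchy data $h$, and $\ext$ for $\RR^3\setminus\overline\Omega$. The data are given by the \emph{outside measurement operator}
\[
\mathcal F: h\mapsto u_h|_{\RR\times\ext},\qquad h\in H^1_c(\ext)\oplus L^2_c(\ext).
\]
A tilde marks the objects that belong to a second medium. The following is the main theorem of \cite{CHKU}.

\begin{theorem}
Consider two piecewise smooth isotropic media of unit density, one of which satisfies the convex foliation condition. If $\mathcal F=\tilde{\mathcal F}$, then $c_P=\tilde c_P$ and $c_S=\tilde c_S$ in $\Omega$.
\end{theorem}

The proof has two ingredients. First, in the region where the media are known to agree, we may replace them by any common material, and the two new Green's functions agree there (Proposition \ref{p:replace}). We choose the material that makes the first medium smooth across the current leaf of the foliation. Second, a surface that returns no echo at normal incidence is not an interface (Proposition \ref{p:echo}). So the second medium has become smooth as well, and the travel times can be read off from the Green's function.

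Both ingredients have precedents. Data were moved across a known layer by unique continuation in \cite{Ike02,HNZ,CNO,CHKUac}, and the continuation of a single wave field is noted in \cite{CHKU} itself. The first half of the proof of Proposition \ref{p:replace} is this standard argument. The energy inequality we use is a form of Ikehata's \cite[Proposition 5.1]{Ike02}. Applying it to Laplace transforms of waves is the idea of his enclosure method \cite{Ike10}, and the induction on normal derivatives follows Kohn and Vogelius \cite{KV}. Our contribution is to combine these ideas so that the interfaces disappear before any travel time is measured.

We take three results from the literature, all concerning smooth coefficients. They are geometric optics, elliptic unique continuation \cite{LNUW}, and the local boundary rigidity theorem of \cite{SUV}, on which the earlier proofs also rest. No lemma of \cite{CHKU} is used.

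\section{The data map}

\subsection{Geometric setup}

Throughout, $\Omega\subset\RR^3$ is a bounded domain with smooth boundary, and the density is $1$. A \emph{medium} is a pair of functions $\lambda,\mu\in L^\infty(\RR^3)$ such that $\mu$ and $\kappa=\lambda+\frac23\mu$ have positive lower bounds. We identify media that agree almost everywhere, and we represent a medium by its elasticity tensor
\[
Ce=\lambda(\tr e)I+2\mu e,
\]
acting on symmetric matrices $e$. This tensor multiplies scalar matrices by $3\kappa$ and trace-free matrices by $2\mu$.

A medium is \emph{piecewise smooth} if it is smooth off a closed smooth surface $\Gamma\subset\overline\Omega$, and smooth up to $\Gamma$ from each side. The finitely many components of $\Gamma$ are the \emph{interfaces}. We do not require the medium to be singular at every point of $\Gamma$.

The wave speeds are $c_P=\sqrt{\lambda+2\mu}$ and $c_S=\sqrt\mu$. They satisfy $c_P>c_S$, and they determine $C$. For a mode $m\in\{P,S\}$ we put $g_m=c_m^{-2}dx^2$, and write $d_m$ for the associated distance. The unit speed geodesics of $g_m$ are the \emph{$m$-rays}.

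\subsection{Elastic waves}

All fields may be taken real. Let $\eps(u)=\frac12(\nabla u+\nabla u^T)$ be the strain, and set
\[
L_Cu=\nabla\cdot(C\eps(u)),\qquad Q_C=\p_t^2-L_C .
\]
Equations are understood in the weak sense, which includes the transmission conditions. By Korn's inequality, $-L_C$ is a nonnegative self-adjoint operator on $L^2(\RR^3)$ with form domain $H^1$.

Let $G_C(t)h$ be the solution of $Q_Cu=0$ with Cauchy data $(0,h)$. The norm of $G_C(t):L^2\to H^1$ is $O(1+|t|)$, and its Schwartz kernel $G_C(t,x,x')$ is the \emph{Green's function}. Its Laplace transform is the resolvent:
\[
\int_0^\infty e^{-\sigma t}G_C(t)\,dt=(\sigma^2-L_C)^{-1}=:R_C,\qquad\sigma>0 .
\]
By the Lax--Milgram lemma, $R_C$ is a symmetric isomorphism from $H^{-1}$ to $H^1$.

If $\mathcal F=\tilde{\mathcal F}$, then for every $h\in C_c^\infty(\ext)$ and $\sigma>0$,
\begin{equation}\label{e:data}
C=\tilde C\quad\text{and}\quad R_Ch=R_{\tilde C}h\qquad\text{in }\ext .
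\end{equation}
Indeed, the wave with data $(h,0)$ has initial acceleration $L_Ch$. Hence $L_C=L_{\tilde C}$ in $\ext$, and comparing principal symbols gives the first equality. The second follows from the data $(0,h)$ by the Laplace transform.

\section{Unique recovery under a convex foliation}

For a function $\rho:\overline\Omega\to[0,\tau_0]$, write $\Omega_\tau=\{\rho>\tau\}$ and $\Sigma_\tau=\{\rho=\tau\}$. A boundary is \emph{strictly convex} if its second fundamental form is positive definite. A geodesic tangent to such a boundary lies outside the closed domain for small nonzero times.

\begin{definition}[\cite{CHKU}]\label{d:fol}
A piecewise smooth medium satisfies the \emph{convex foliation condition} if there is an upper semicontinuous $\rho:\overline\Omega\to[0,\tau_0]$ such that:
\begin{enumerate}
\item[(i)] $\Sigma_0=\p\Omega$, and $\Sigma_{\tau_0}$ is a null set;
\item[(ii)] on $\{0<\rho<\tau_0\}\setminus\Gamma$, the function $\rho$ is smooth and has no critical points;
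\item[(iii)] every nonempty leaf $\Sigma_\tau$ with $\tau<\tau_0$ is convex as seen from $\Omega_\tau$. That is, $\Omega_\tau$ is a smoothly bounded open set whose boundary is $\Sigma_\tau$, and this boundary is strictly convex for $g_P$ and $g_S$, the speeds being taken from inside $\Omega_\tau$;
\item[(iv)] each interface is contained in a leaf.
\end{enumerate}
\end{definition}

\begin{rem}
The second sentence of (iii) spells out the sense in which convexity is used in \cite{CHKU}. There, too, a leaf is the strictly convex boundary of $\Omega_\tau$, with an inner and an outer side; see Sections 3.1 and 5 and Appendix C of that paper, and also \cite[Section 2]{BHKU}. In particular, leaves do not end on an interface, although $\rho$ may jump across one.
\end{rem}

We can now state the result precisely.

\begin{theorem}\label{t:main}
Let $C$ and $\tilde C$ be piecewise smooth media, and let $C$ satisfy the convex foliation condition. If $\mathcal F=\tilde{\mathcal F}$, then $c_P=\tilde c_P$ and $c_S=\tilde c_S$.
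\end{theorem}

Nothing is assumed about the geometry of $\tilde C$, or about the position of its interfaces $\tilde\Gamma$.

\section{Elastic waves without scattering}

We need two classical facts from geometric optics \cite{Lax,KK}. Both concern a smooth medium and short times.

\subsection{The Green's function}

\begin{lemma}\label{l:green}
Let the medium $A$ be smooth near $p$. For small $t>0$ and $x,x'$ near $p$, the singular support of $G_A$ is exactly
\[
\{t=d_P(x,x')\}\cup\{t=d_S(x,x')\}.
\]
In particular, $G_A$ is smooth near $(t,x,x)$ for such $t$ and $x$.
\end{lemma}

\begin{proof}
By finite speed of propagation, we may assume that $A$ is smooth everywhere and constant outside a ball. The geometric optics solution of the Cauchy problem \cite{Rach,SUVel} gives, for small $t$ and modulo a smooth kernel,
\[
G_A(t,x,x')=\sum_{m,\pm}(2\pi)^{-3}\int e^{i(\varphi_m^\pm(t,x,\xi)-x'\cdot\xi)}a_m^\pm(t,x,\xi)\,d\xi .
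\]
Here $\p_t\varphi_m^\pm=\pm c_m|\nabla_x\varphi_m^\pm|$ and $\varphi_m^\pm|_{t=0}=x\cdot\xi$, and the $a_m^\pm$ are classical symbols. Let $\Pi_P(\xi)$ and $\Pi_S(\xi)$ be the orthogonal projections onto $\RR\xi$ and $\xi^\perp$. The leading term of $a_m^\pm$ equals $\pm\Pi_m/(2ic_m|\xi|)$ at $t=0$. It solves a homogeneous linear ODE along the rays, so it never vanishes. Each summand is therefore singular on the whole of its Lagrangian, which for $t>0$ projects onto $\{t=d_m\}$. The four Lagrangians are disjoint because $c_P\neq c_S$, so nothing cancels.
\end{proof}

\subsection{Progressing waves}

Let $Y$ be an open piece of a smooth surface, lying in a region where the medium $B$ is smooth. Fix a mode $m$, and let $(y,\phi)\in O=Y\times J$ be normal coordinates for $g_m$, where $J$ is an interval about $0$. Thus $\phi$ is the signed distance to the surface, and the curves $y=\text{const}$ are the $m$-rays normal to it. Call $b\in C_c^\infty(Y;\RR^3)$ an \emph{$m$-polarization} if it is normal to $Y$ when $m=P$, and tangent to $Y$ when $m=S$.

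\begin{lemma}\label{l:wave}
For every $m$-polarization $b$ and every $\delta>0$, there is a smooth field $a(r,x)$ on $\RR\times O$, supported in $\{|r|\le\delta,\ y\in\supp b\}$, such that $a(0,\cdot)=b$ on $Y$ and
\[
v_0(t,x)=(t-\phi)_+^3\,a(t-\phi,x)\qquad\text{satisfies}\qquad Q_Bv_0\in C^\infty(\RR\times O).
\]
\end{lemma}

The usual computation is recalled in Appendix \ref{a:wave}.

\section{Proof of Theorem \ref{t:main}}

The geometric input is the following theorem of Stefanov, Uhlmann and Vasy, which we state for a Euclidean background.

\begin{theorem}[{\cite[Theorem 1.1]{SUV}}]\label{t:SUV}
Let $M\subset\RR^3$ be a compact domain with smooth boundary, and let $c,\tilde c>0$ be smooth on $M$. Suppose that near $p\in\p M$ the boundary is strictly convex for both $c^{-2}dx^2$ and $\tilde c^{-2}dx^2$. If the two distance functions agree for all pairs of boundary points near $p$, then $c=\tilde c$ in $M$ near $p$.
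\end{theorem}

From now on, $C$ and $\tilde C$ are piecewise smooth and $\mathcal F=\tilde{\mathcal F}$. Define the \emph{known region} $W$ as the union of all connected open sets that meet $\ext$ and on which $C=\tilde C$. It contains $\ext$ by \eqref{e:data}.

\subsubsection*{Summary of the proof}

Let $p$ be a point where the leaves first touch the complement of $W$. On the known side of that leaf, near $p$, we replace both media by a smooth continuation of $C$ from the unknown side. The new Green's functions agree on the known side. The first medium is now smooth near $p$, so it returns no echo. Neither does the second, which must therefore be smooth near $p$ as well. Lemma \ref{l:green} then gives equal travel times, and Theorem \ref{t:SUV} gives the contradiction $p\in W$.

\subsection{Replacing the known layers}

We use unique continuation in the following form \cite[Theorem 1.2]{LNUW}. If a medium $B$ is smooth on a connected open set, then an $H^1_{\mathrm{loc}}$ solution of $(\sigma^2-L_B)w=0$ there that vanishes on a nonempty open subset is zero.

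The same is then true for a piecewise smooth medium. To see this, take a small ball that an interface cuts into two connected halves, and suppose that $w$ vanishes on an open subset of the ball. Then $w=0$ on one half. The stress $B\eps(w)$ is unchanged if we replace $B$ on that half by a smooth continuation from the other half. So the smooth case applies, and $w=0$ on the ball.

\begin{prop}\label{p:replace}
Let $A$ and $\tilde A$ be media such that $A=\tilde A$ on $W$, while $A=C$ and $\tilde A=\tilde C$ off $W$. Then $G_A=G_{\tilde A}$ on $(0,\infty)\times W\times W$.
\end{prop}

\begin{proof}
Fix $\sigma>0$ and put $D=R_C-R_{\tilde C}$. For any $f\in H^{-1}$ we have $(\sigma^2-L_C)Df=0$ in $W$, because $C=\tilde C$ there. Every component of $W$ meets $\ext$, so unique continuation gives
\begin{equation}\label{e:uc}
Df=0\text{ in }\ext\quad\Longrightarrow\quad Df=0\text{ in }W .
\end{equation}
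By \eqref{e:data}, it follows that $Dh=0$ in $W$ for all $h\in C_c^\infty(\ext)$.

The tensor $K=A-C=\tilde A-\tilde C$ vanishes off $W$. Given $g\in C_c^\infty(W)$, put
\[
u=R_Ag,\qquad f=g+\nabla\cdot(K\eps(u)),\qquad\text{so that}\quad u=R_Cf .
\]
Since $D$ is symmetric, for every $h\in C_c^\infty(\ext)$,
\[
\langle Df,h\rangle=\langle f,Dh\rangle=\int_W\big(g\cdot Dh-K\eps(u):\eps(Dh)\big)\,dx=0 .
\]
By \eqref{e:uc}, the field $\tilde u=R_{\tilde C}f$ equals $u$ in $W$. Hence
\[
(\sigma^2-L_{\tilde C})\tilde u=f=g+\nabla\cdot(K\eps(\tilde u)),
\]
which says that $\tilde u=R_{\tilde A}g$. Thus $R_Ag=R_{\tilde A}g$ in $W$ for all $\sigma>0$, and the claim follows from the injectivity of the Laplace transform.
\end{proof}

\subsection{Every interface returns an echo}

The next statement concerns a single medium. It detects a jump in a derivative of any order.

\begin{prop}\label{p:echo}
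Let $\Sigma$ be a smooth surface through $q$, and let $A$ be a medium that, near $q$, is smooth up to $\Sigma$ from each side. Fix one side, the \emph{near side}, and let $\gamma_P,\gamma_S$ be the rays that leave $q$ normally into it. Suppose that, for both modes $m$ and all small $\ell>0$,
\[
G_A\text{ is smooth near }\big(2\ell,\gamma_m(\ell),\gamma_m(\ell)\big).
\]
Then $A$ is smooth near $q$.
\end{prop}

\begin{proof}
Let $B$ be a smooth continuation of $A$ from the near side to a neighborhood of $q$, and put $E=A-B$. We must show that, on the far side, $E$ vanishes to infinite order along a neighborhood $Y$ of $q$ in $\Sigma$.

\medskip
\noindent\textbf{Step 1: an incident pulse.}
For each mode $m$, take normal coordinates $(y,\phi)\in Y\times(-3\ell,3\ell)$ for the metric $g_m$ of $B$, with $\phi<0$ on the near side. Then $\gamma_m(\ell)=(q,-\ell)$. Fix a small $\ell$. By hypothesis, we can choose $Y$ and $\delta\in(0,\ell/2)$ so small that, for both modes,
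\begin{equation}\label{e:silent}
G_A\text{ is smooth near }[2\ell,2\ell+2\delta]\times Z\times Z,\qquad Z=\overline Y\times[-\ell-2\delta,-\ell].
\end{equation}
Now fix $m$ and an $m$-polarization $b$, and let $v_0$ be the wave of Lemma \ref{l:wave}. Choose $\psi\in C_c^\infty((-\ell-\delta,2\ell+\delta))$ equal to $1$ on $[-\ell,2\ell]$. The field $v=\psi(t)v_0$ is $C^2$ and has compact support in $\{0\le t-\phi\le\delta\}$. Write
\[
f:=Q_Bv=f_0+f_-+f_+ ,
\]
where $f_0=\psi Q_Bv_0\in C_c^\infty$ and $f_\pm$ come from differentiating $\psi$. Then
\[
\supp f_-\subset[-\ell-\delta,-\ell]\times Z,\qquad\supp f_+\subset\{t\ge2\ell\}.
\]
Let $u$ be the wave that the source $f$ produces in the medium $A$:
\[
u(t)=(\mathcal Gf)(t):=\int_{-\infty}^tG_A(t-t')f(t')\,dt' .
\]
For $t<0$, the field $v(t)$ is supported on the near side, where $A=B$. Hence $u=v$ for $t\le0$.

\medskip
\noindent\textbf{Step 2: the echo vanishes to infinite order.}
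For two vector or matrix fields, define the symmetric pairing
\[
[w_1,w_2](s)=\iint w_1(t,x)\cdot w_2(s-t,x)\,dx\,dt .
\]
Since $f=Q_Au=Q_Bv$, integration by parts gives two expressions for the echo:
\begin{equation}\label{e:echo}
\Phi:=[v,f]-[\mathcal Gf,f]=[\eps(u),E\eps(v)] .
\end{equation}
Only the far side contributes to the last expression, and there both $u$ and $v$ vanish for $t\le0$. So $\Phi(s)=0$ for $s\le0$.

The middle expression shows that $\Phi$ is smooth near $s=0$. Indeed, expand it using $f=f_0+f_-+f_+$. A term containing $f_0$ is smooth, since all $s$-derivatives can be placed on $f_0$. A term containing $f_+$ vanishes for $s<\ell-\delta$, by the supports in time. The term $[v,f_-]$ vanishes for $s>-2\ell+\delta$, because $v=0$ on $Z$ for $t>-\ell+\delta$. What remains is
\[
[\mathcal Gf_-,f_-](s)=\int f_-(t,x)\cdot G_A(s-t-t',x,x')f_-(t',x')\,dx\,dx'\,dt\,dt',
\]
which is smooth near $s=0$ by \eqref{e:silent}.

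Thus $\Phi$ vanishes to infinite order at $0$. It also grows at most linearly. Writing $\hat w(\sigma)=\int_\RR e^{-\sigma t}w(t)\,dt$, we conclude that
\begin{equation}\label{e:decay}
\hat\Phi(\sigma)=O(\sigma^{-n})\quad\text{as }\sigma\to+\infty,\text{ for every }n .
\end{equation}

\medskip
\noindent\textbf{Step 3: an energy inequality.}
Put $e=\eps(\hat v)$ and $w=\hat u-\hat v\in H^1$. Then $(\sigma^2-L_A)w=\nabla\cdot(Ee)$, and pairing with $w$ gives
\[
X:=\int\big(\sigma^2|w|^2+A\eps(w):\eps(w)\big)\,dx=-\int Ee:\eps(w)\,dx .
\]
By the Cauchy--Schwarz inequality, $0\le X\le\int A^{-1}Ee:Ee\,dx$. By \eqref{e:echo}, $\hat\Phi=\int Ee:e\,dx-X$. Since $E-EA^{-1}E=BA^{-1}E$, we obtain
\begin{equation}\label{e:energy}
\int BA^{-1}Ee:e\,dx\ \le\ \hat\Phi\ \le\ \int Ee:e\,dx .
\end{equation}
The two bounds involve only the incident pulse, which is explicit. Let $\nu$ be the Euclidean unit normal to $Y$ that points to the far side, and put $\eta=\frac12(b\otimes\nu+\nu\otimes b)$. We have
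\[
\hat v=e^{-\sigma\phi}\int_0^\infty e^{-\sigma r}r^3\psi(\phi+r)a(r,x)\,dr ,
\]
and $\nabla\phi=\nu/c_m$ on $Y$, where $c_m$ is the speed of $B$. Therefore
\begin{equation}\label{e:strain}
\eps(\hat v)=-6\sigma^{-3}e^{-\sigma\phi}\Big(\frac{\eta(y)}{c_m(y)}+O(|\phi|+\sigma^{-1})\Big).
\end{equation}

\medskip
\noindent\textbf{Step 4: induction on the order of vanishing.}
Suppose that $E=O(\phi^k)$ along $Y$, as is trivially the case for $k=0$. Let $E_k=\p_\nu^kE|_Y$, taken from the far side, and let $\kappa_k,\mu_k$ be its moduli. For $\phi>0$ we then have $E=(c_m\phi)^kE_k/k!+O(\phi^{k+1})$. Insert this and \eqref{e:strain} into \eqref{e:energy}, multiply by $\sigma^{k+7}$, and let $\sigma\to\infty$. Using \eqref{e:decay} and $\int_0^\infty\phi^ke^{-2\sigma\phi}d\phi=k!/(2\sigma)^{k+1}$, we find
\[
\int_YBA^{-1}E_k\eta:\eta\,d\omega\ \le\ 0\ \le\ \int_YE_k\eta:\eta\,d\omega .
\]
Here $A$ is taken from the far side, and $d\omega$ is a smooth positive measure that does not depend on $b$.

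First take $m=S$. Then $\eta$ is trace-free, and the two integrands are $(\mu_B/\mu_A)\mu_k|b|^2$ and $\mu_k|b|^2$. As $b$ can be concentrated near any point of $Y$, it follows that $\mu_k=0$. Next take $m=P$. Because $\mu_k=0$, the integrands are now $(\kappa_B/\kappa_A)\kappa_k|b|^2$ and $\kappa_k|b|^2$, so $\kappa_k=0$. Hence $E=O(\phi^{k+1})$ along the same set $Y$, which completes the induction.
\end{proof}

\subsection{Layer stripping}

\begin{prop}\label{p:local}
Let a smooth surface $\Sigma$ through $p$ divide a neighborhood $N$ of $p$ into two open sides $N^\pm$, with $N^-\subset W$. Suppose that $C|_{N^+}$ is smooth up to $\Sigma$, and that $\Sigma$, as the boundary of $N^+$, is strictly convex for $g_P$ and $g_S$. Then $p\in W$.
\end{prop}

\begin{proof}
We shrink $N$ as needed. Define $A$ and $\tilde A$ from $C$ and $\tilde C$ by replacing both, on $N^-$, with the same smooth continuation of $C|_{N^+}$. Then $A$ is smooth in $N$. By Proposition \ref{p:replace},
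\begin{equation}\label{e:same}
G_A=G_{\tilde A}\quad\text{on }(0,\infty)\times N^-\times N^- .
\end{equation}
Lemma \ref{l:green}, applied to $A$, now shows that
\begin{equation}\label{e:noecho}
G_{\tilde A}\text{ is smooth near }(t,z,z)\text{ for all }z\in N^-\text{ and small }t>0 .
\end{equation}

\medskip
\noindent\textbf{The second medium is smooth.}
Let $q\in N\cap\Sigma$ lie off $\tilde\Gamma$. Near $q$, the medium $\tilde A$ is smooth up to $\Sigma$ from each side. By \eqref{e:noecho} and Proposition \ref{p:echo}, with near side $N^-$, it is smooth near $q$. Thus $\tilde A$ is smooth on $N\setminus\tilde\Gamma$, which includes $p$ unless $p\in\tilde\Gamma$.

Suppose that $p\in\tilde\Gamma$. Each derivative of $\tilde A$ is bounded on $N\setminus\tilde\Gamma$, since off $\Sigma$ it is a derivative of $A$ or of $\tilde C$. So $\tilde A$ is smooth up to $\tilde\Gamma$ from each side. One of the two normals to $\tilde\Gamma$ at $p$ either points into $N^-$ or is tangent to $\Sigma$. The $P$- and $S$-rays of $A$ that leave $p$ in this direction lie in $N^-$ for small positive times; in the tangent case this is strict convexity. Since $\tilde A=A$ on $N^-$, they are also rays of $\tilde A$. By \eqref{e:noecho} and Proposition \ref{p:echo}, applied to the surface $\tilde\Gamma$, the medium $\tilde A$ is smooth near $p$ in this case too.

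\medskip
\noindent\textbf{The travel times agree.}
Lemma \ref{l:green} now applies to both $A$ and $\tilde A$. With \eqref{e:same}, it gives
\[
\{d_P(x,x'),\,d_S(x,x')\}=\{\tilde d_P(x,x'),\,\tilde d_S(x,x')\}
\]
for distinct $x,x'\in N^-$ near $p$, where the distances are those of $A$ and $\tilde A$. In each pair the $P$-distance is the smaller one. Hence $d_m=\tilde d_m$ at these points for both modes, and by continuity also for $x,x'\in\Sigma$ near $p$.

The smooth media $A$ and $\tilde A$ agree on $N^-$, so $\Sigma$ is strictly convex for the metrics of both. In particular, shortest paths between points of $\Sigma$ near $p$ stay in $\overline{N^+}$. Apply Theorem \ref{t:SUV} to each mode, on a small domain $M$ that coincides with $\overline{N^+}$ near $p$. It gives $C=\tilde C$ in $N^+$ near $p$. Thus $C=\tilde C$ on a ball about $p$. This ball meets $W$, and so is contained in $W$.
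\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Suppose that $C\ne\tilde C$. Then the compact set $F=\RR^3\setminus W\subset\overline\Omega$ has positive measure, so by (i) it contains points with $\rho<\tau_0$. By (iii), the sets $F\setminus\Omega_t$, for $t\in\rho(F)$ and $t<\tau_0$, are compact. They are also nonempty and nested, so they have a common point $p$. At this point $\rho|_F$ attains its minimum $\tau<\tau_0$.

Now $F\subset\overline{\Omega_\tau}$, so the outer side of $\Sigma_\tau$ lies in $W$. By (iv), an interface of $C$ through $p$ coincides with $\Sigma_\tau$ near $p$. Hence, near $p$, the medium $C$ is smooth up to $\Sigma_\tau$ from the inner side. Proposition \ref{p:local} gives $p\in W$, a contradiction.
\end{proof}

\section{Discussion}

The foliation serves only to supply the convex surface in Proposition \ref{p:local}, and condition (ii) was never used. Since no ray has to cross the known layers, total internal reflection causes no difficulty, and the speeds may jump in either direction. The microlocal proofs restrict these jumps, as explained in the introduction of \cite{SUVtr} and in \cite[Section 2]{BHKU}. Fewer measurements also suffice. If the media are known to agree in $\ext$, then in the proof of Proposition \ref{p:replace} one may replace $\ext$ by any open subset that meets each of its components.

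On the other hand, we use $\mathcal F$ exactly and for all times, and unique continuation is unstable. The arguments of \cite{CHKU,SUVtr,BHKU} work with the singularities of the data, and the last two allow a variable density. The proof given here does not replace them in those respects.

\appendix

\section{Computation of the progressing wave amplitudes}\label{a:wave}

\begin{proof}[Proof of Lemma \ref{l:wave}]
The principal symbol of $-L_B$ is $\Lambda(x,\xi)=|\xi|^2(c_P^2\Pi_P+c_S^2\Pi_S)$. For a function $H(r)$ of $r=t-\phi$ and a field $\alpha(x)$, the product rule gives
\[
Q_B(H\alpha)=H''\mathcal M\alpha+H'\mathcal T\alpha-HL_B\alpha ,
\]
where $\mathcal M=I-\Lambda(x,\nabla\phi)$, and $\mathcal T$ is $\sum_i\p_{\xi_i}\Lambda(x,\nabla\phi)\p_{x_i}$ plus a term of order zero. Put $H_j=6r^{j+3}/(j+3)!$, so that $H_j'=H_{j-1}$. The formal series $\sum_{j\ge0}H_ja_j$ is annihilated by $Q_B$ if
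\begin{equation}\label{e:rec}
\mathcal Ma_j+\mathcal Ta_{j-1}-L_Ba_{j-2}=0\qquad(j\ge0,\quad a_{-1}=a_{-2}=0).
\end{equation}

Let $\Pi=\Pi_m(\nabla\phi)$. Since $c_m|\nabla\phi|=1$ and $c_P\ne c_S$, the matrix $\mathcal M$ is a nonvanishing multiple of $I-\Pi$. Differentiating $\Lambda\Pi_m=c_m^2|\xi|^2\Pi_m$ in $\xi$ gives $\Pi_m(\p_{\xi_i}\Lambda)\Pi_m=2c_m^2\xi_i\Pi_m$. Hence $\Pi\mathcal T\Pi$ is $2\Pi\,\p_\phi\,\Pi$ plus a term of order zero.

We can therefore solve \eqref{e:rec} successively. The $(I-\Pi)$-part of equation $j$ determines $(I-\Pi)a_j$ algebraically. The $\Pi$-part of equation $j+1$ is then a linear ODE for $\Pi a_j$ along the rays $y=\text{const}$. On $Y$ we prescribe $\Pi a_0=b$, and $\Pi a_j=0$ for $j\ge1$. Then $a_0=b$ on $Y$, and every $a_j$ vanishes for $y\notin\supp b$.

By Borel's lemma, there is a smooth $a(r,x)$ with the required support such that $r^3a$ has the Taylor series $\sum H_ja_j$ at $r=0$. Then $Q_B(r^3a)$ vanishes to infinite order at $r=0$, and so $Q_Bv_0=\mathbf 1_{\{r>0\}}Q_B(r^3a)$ is smooth.
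\end{proof}

\end{document}
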